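\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,latexsym}

\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\G}{\mathbb G}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}{\mathbb E}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\large
\title{\textsc{Uniqueness of the Hopf algebra weak$^*$-topology on Fourier--Stieltjes algebras and quantum group measure algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for every locally compact group $G$, the Fourier--Stieltjes algebra $B(G)$ has exactly one weak$^*$-topology for which the product is separately continuous and the coproduct is continuous. Daws, Pham and White proved this for separable compact groups, among isometric preduals; we need none of these three restrictions. The same conclusion holds for the universal and the reduced measure algebra of an arbitrary locally compact quantum group, and continuity of the product is only required on one side. We also answer a question of the same authors by showing that the Fourier algebra $A(G)$ is a dual Banach algebra only when $G$ is compact.
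\end{abstract}

\section{Introduction}

The weak$^*$-topology of a von Neumann algebra can be recovered from its norm, by Sakai's theorem. It can also be recovered from its product, by \cite[Section~5]{DPW}. The algebras of abstract harmonic analysis are less rigid. Many of them are \emph{dual Banach algebras} in the sense of \cite{runde}, meaning that they have a predual for which multiplication is separately weak$^*$-continuous, but there can be more than one such predual. Daws, Haydon, Schlumprecht and White \cite{DHSW} found uncountably many for the convolution algebra $\ell^1(\mathbb Z)$.

These algebras also carry a coproduct, and a predual which makes the coproduct continuous as well is called a \emph{Hopf algebra predual}. Daws, Pham and White proved two uniqueness theorems for such preduals. For every locally compact group $G$, the only Hopf algebra predual of the measure algebra $M(G)$ is $C_0(G)$, \cite[Theorem~3.6]{DPW}. If $G$ is compact and separable, then the only \emph{isometric} Hopf algebra predual of the Fourier algebra $A(G)$ is $C^*(G)$, \cite[Theorem~4.3]{DPW}. In the second result, isometry is what makes the predual a C$^*$-algebra, compactness makes its spectrum tractable, and separability permits a Baire category argument there. The same authors later showed that uniqueness can fail for semigroup algebras \cite{DPW2}. For quantum groups, Daws and Pham \cite{DP} determined the isometric isomorphisms between measure algebras. Pham \cite{pham} proved that, for a compact group and more generally for a compact quantum group, the canonical predual is the only one making the measure algebra a dual Banach algebra. On the Fourier side, that theorem concerns discrete groups. We know of no earlier result which removes the hypotheses of \cite[Theorem~4.3]{DPW}.

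In this paper we remove all of them. Our main result, Theorem~\ref{main}, implies that for every locally compact quantum group $\G$, the universal and reduced measure algebras $C_0^u(\G)'$ and $C_0(\G)'$ have unique Hopf algebra preduals. We make no assumption of countability, co-amenability or regularity on $\G$, and the competing predual is not assumed to be isometric or self-adjoint. Both theorems quoted from \cite{DPW} are special cases. Another special case is that, for every locally compact group $G$, the only Hopf algebra predual of the Fourier--Stieltjes algebra $B(G)$ is $C^*(G)$. It was left open in \cite[Section~4]{DPW} whether $A(G)$ can be a dual Banach algebra for a non-amenable group $G$. We show that it cannot. Thus $A(G)$ has exactly one Hopf algebra predual when $G$ is compact, and none otherwise.

The method is easiest to see for $A(G)$ with $G$ compact. Suppose that $E\subseteq VN(G)$ is a Hopf algebra predual different from $C^*(G)$. For a bounded set $K\subseteq A(G)$, consider the nets in $K$ which tend to zero in the canonical weak$^*$-topology, and let $dK$ be the set of their limits in the topology coming from $E$. Start from the unit ball of $E'$ and apply $d$ transfinitely often. Because $E$ is an algebra, each set obtained is the dual ball of an algebra seminorm on $VN(G)$. Such a seminorm vanishes on one direct summand, and on the complementary summand it is bounded below, with a constant that does not depend on the stage reached. The module structure of $E$ forces the first summand to be zero. So the process stops at a non-zero set with $dK=K$. Any such set contains a bounded, uniformly separated dyadic tree, and this is incompatible with the Radon--Nikod\'ym property of $A(G)$. A general measure algebra does not have that property. However, one convolution moves $K$ into a set of functionals which are square-integrable for the Haar weight, and there a martingale estimate excludes trees.

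Several ingredients are borrowed. The operation $d$ is a relative of the derivation of Szlenk \cite{szlenk}, whose index was applied to preduals of $\ell^1(\mathbb Z)$ in \cite{DHSW}. The lower bound for algebra seminorms goes back to Kaplansky \cite{kaplansky} and Cleveland \cite{cleveland}. The construction of trees is a standard one from the theory of Asplund spaces, see \cite{stegall, NP, vDN}. The fact that convolution produces multipliers is modelled on a result of Runde \cite{runde2}. We include proofs of the versions that we use.

Section~\ref{prelim} contains the part of the argument which makes no reference to convolution. We prove the main theorem in Section~\ref{quantum}. In Section~\ref{fourier} we specialise to Fourier and Fourier--Stieltjes algebras, and decide when $A(G)$ is a dual Banach algebra.

\section{Preliminaries}\label{prelim}

We write $X'$ for the dual of a Banach space $X$, and $\ball(X)$ for its closed unit ball. Dual pairings are written $\ip{\cdot}{\cdot}$ and inner products $(\cdot|\cdot)$.

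A \emph{Banach space predual} of $X$ is a closed subspace $E\subseteq X'$ such that the restriction map $X\rightarrow E'$ is bijective. This map is then an isomorphism, though perhaps not an isometry. Every weak$^*$-topology on $X$ is of the form $\sigma(X,E)$ for exactly one such $E$, see \cite[Section~2]{DPW}. We call $\sigma(X,E)$ the \emph{$E$-topology}, and use the terms $E$-closed, $E$-compact and $E$-continuous accordingly. A bounded operator $T$ on $X$ is $E$-continuous if, and only if, $T'(E)\subseteq E$. The Hahn--Banach theorem gives the following principle: a closed subspace of $E$ which separates the points of $X$ is equal to $E$. In particular, one predual cannot properly contain another.

Suppose that $\mc A$ is a Banach algebra whose dual is a von Neumann algebra. The coproduct of $\mu\in\mc A$ is the bilinear form $\Gamma(\mu):(x,y)\mapsto\ip{xy}{\mu}$ on $\mc A'$. Let $E$ be a Banach space predual of $\mc A$. Whichever completion of $E\otimes E$ is used to topologise the target of $\Gamma$, continuity of $\Gamma$ implies that $\mu\mapsto\ip{xy}{\mu}$ is $E$-continuous for all $x,y\in E$, that is, $xy\in E$. We adopt this weakest form of continuity as the definition; compare \cite[Lemma~3.3 and Proposition~4.1]{DPW}.

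\begin{definition}
A \emph{Hopf algebra predual} of $\mc A$ is a Banach space predual $E$ which is a subalgebra of $\mc A'$, and for which the product of $\mc A$ is separately $E$-continuous.
\end{definition}

Until the end of Lemma~\ref{trees}, let $F$ be a C$^*$-algebra, let $\mc A=F'$, and let $E$ be a Banach space predual of $\mc A$ which is a subalgebra of $F''$. Fix $C\geq1$ such that
\begin{equation}\label{constant}
\|\mu\|\leq C\,\big\|\mu|_E\big\| \qquad (\mu\in\mc A).
\end{equation}
We identify the multiplier algebra $M(F)$ with $\{x\in F'':xF+Fx\subseteq F\}$. For a central projection $z\in F''$, we write $z\mc A$ for the space of those $\mu\in\mc A$ which annihilate $(1-z)F''$.

When $F$ is commutative, $E$ is automatically self-adjoint, as shown in \cite[Section~3]{DPW}. This fails in general. For example, let $F$ consist of the null sequences $(x_n)_{n\geq0}$ of $2\times2$ matrices, and let $S$ be an invertible matrix which is not a multiple of a unitary. The sequences satisfying $x_n\rightarrow Sx_0S^{-1}$ form a predual of $F'$ which is a non-self-adjoint subalgebra of $F''$. We therefore work with seminorms on $E$, and not with its states or representations.

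The set
\[ K_0=\{\mu\in\mc A: |\ip{x}{\mu}|\leq\|x\| \ (x\in E)\} \]
is $E$-compact, and $\ball(\mc A)\subseteq K_0\subseteq C\ball(\mc A)$. By a \emph{disc} we mean a non-empty, $E$-closed, absolutely convex subset of $K_0$. A disc $K$ defines a seminorm
\[ q_K(x)=\sup\{|\ip{x}{\mu}|:\mu\in K\} \qquad (x\in F''), \]
which satisfies $q_K(x)\leq C\|x\|$ on $F''$, and $q_K(x)\leq\|x\|$ on $E$. We say that $K$ is \emph{multiplicative} if $q_K(xy)\leq q_K(x)q_K(y)$ for all $x,y\in E$. The disc $K_0$ is multiplicative, since $q_{K_0}$ agrees with the norm on $E$. The point of the next lemma is that the constant does not depend on $K$.

\begin{lemma}\label{large}
Let $K$ be a multiplicative disc. Then $q_K$ is submultiplicative on $F''$, and there is a central projection $z\in F''$ with
\[ C^{-1}\ball(z\mc A)\subseteq K\subseteq z\mc A. \]
\end{lemma}
\begin{proof}
Write $q=q_K$ and $B=\{x\in E:q(x)\leq1\}$. By the bipolar theorem for the pair $(\mc A,E)$, the polar of $B$ in $\mc A$ is $K$. By the bipolar theorem for the pair $(F'',\mc A)$, the weak$^*$-closure of $B$ in $F''$ is therefore $\{x\in F'':q(x)\leq1\}$. As $B$ is closed under products, and multiplication in $F''$ is separately weak$^*$-continuous, this closure is also closed under products. So $q$ is submultiplicative on $F''$.

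The kernel of $q$ is the annihilator of $K$. It is thus a weak$^*$-closed two-sided ideal, and equals $(1-z)F''$ for a central projection $z$. In particular $K\subseteq z\mc A$, and $q(x)=q(zx)$ for all $x\in F''$.

We claim that $\|y\|\leq q(y)$ for positive $y\in zF''$. If not, choose $t$ with $q(y)<t<\|y\|$, and let $p\in zF''$ be the spectral projection of $y$ for $(t,\infty)$, which is non-zero. For each $n$ we can write $p=y^ny_n$ with $\|y_n\|\leq t^{-n}$. Hence $q(p)\leq C(q(y)/t)^n\rightarrow0$, and so $p\in(1-z)F''$, a contradiction.

For $x\in zF''$ it follows that
\[ \|x\|^2=\|x^*x\|\leq q(x^*x)\leq q(x^*)q(x)\leq C\|x\|\,q(x). \]
Thus $\|zx\|\leq Cq(x)$ for every $x\in F''$. If $\mu\in z\mc A$ and $\|\mu\|\leq C^{-1}$, then $|\ip{x}{\mu}|=|\ip{zx}{\mu}|\leq q(x)$ for all $x\in E$. So $\mu$ lies in the polar of $B$, which is $K$.
\end{proof}

We next introduce the operation which compares the two weak$^*$-topologies.

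\begin{definition}
For $K\subseteq\mc A$, let $dK$ be the set of all $\mu\in\mc A$ for which some net in $K$ converges to $\mu$ in the $E$-topology and to $0$ in the $F$-topology.
\end{definition}

\begin{lemma}\label{derived}
Suppose that $E\subseteq M(F)$. If $K$ is a multiplicative disc, then $dK$ is a multiplicative disc contained in $K$. If $E\neq F$, then $dK_0\neq\{0\}$.
\end{lemma}
\begin{proof}
Define a seminorm on $E$ by $\tilde q(x)=\inf\{q_K(x+f):f\in F\}$. Put $\mc A\oplus\mc A$ in duality with $E\oplus F$. Then $\mu\in dK$ exactly when $(\mu,0)$ is in the closure of the absolutely convex set $\{(\nu,\nu):\nu\in K\}$. By the bipolar theorem, this happens exactly when $|\ip{x}{\mu}|\leq q_K(x+f)$ for all $x\in E$ and $f\in F$. Therefore
\[ dK=\{\mu\in\mc A:|\ip{x}{\mu}|\leq\tilde q(x)\ (x\in E)\}. \]
So $dK$ is a disc, and $dK\subseteq K$ because $K$ is $E$-closed. Since $\tilde q$ is dominated by the norm of $E$, and every member of $E'$ comes from $\mc A$, the Hahn--Banach theorem shows that $q_{dK}=\tilde q$ on $E$.

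Let $x,y\in E$ and $f,g\in F$. As $E\subseteq M(F)$, we have $(x+f)(y+g)\in xy+F$. Lemma~\ref{large} then gives $\tilde q(xy)\leq q_K(x+f)q_K(y+g)$. Taking the infimum over $f$ and $g$ shows that $dK$ is multiplicative.

Finally, $q_{K_0}$ dominates the norm of $F''$. So if $dK_0=\{0\}$, then every $x\in E$ is at distance zero from $F$. In that case $E\subseteq F$, and hence $E=F$.
\end{proof}

Let $\Sigma=\bigcup_{n\geq0}\{0,1\}^n$ be the set of finite binary words. A \emph{separated tree} in a Banach space is a family $(\rho_s)_{s\in\Sigma}$ such that, for some $\epsilon>0$,
\[ \rho_s=\tfrac12(\rho_{s0}+\rho_{s1}), \qquad \|\rho_{s0}-\rho_{s1}\|\geq\epsilon \qquad (s\in\Sigma). \]

\begin{lemma}\label{trees}
Let $L\subseteq\mc A$ be an $E$-compact convex set which has a non-zero element and satisfies $L\subseteq dL$. Then $L$ contains a separated tree.
\end{lemma}
\begin{proof}
Choose $x\in E$ such that $U_\emptyset=\{\rho\in L:\re\ip{x}{\rho}>1\}$ is non-empty, and set $\epsilon=(C\|x\|)^{-1}$. Every $\rho\in U_\emptyset$ has $\|\rho\|>C\epsilon$. We construct non-empty sets $U_s\subseteq U_\emptyset$, relatively $E$-open in $L$, by recursion on the length of $s$.

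Given $U_s$, pick $\rho\in U_s$ and a net $(\rho_i)$ in $L$ which tends to $\rho$ in the $E$-topology and to $0$ in the $F$-topology. Eventually $\rho_i\in U_s$. Also $\rho-\rho_i\rightarrow\rho$ in the $F$-topology, so that $\liminf_i\|\rho-\rho_i\|\geq\|\rho\|>C\epsilon$. Hence there is $\tau\in U_s$ with $\|\rho-\tau\|>C\epsilon$. By (\ref{constant}) there are $y\in\ball(E)$ and $t\in\mathbb R$ with $\re\ip{y}{\rho}>t+\epsilon$ and $\re\ip{y}{\tau}<t$. Put
\[ U_{s0}=\{\nu\in U_s:\re\ip{y}{\nu}>t+\epsilon\},\qquad
U_{s1}=\{\nu\in U_s:\re\ip{y}{\nu}<t\}. \]

Let $L_s\subseteq L$ be the $E$-closed convex hull of $U_s$. Then $L_{s0}$ and $L_{s1}$ are subsets of $L_s$, at norm distance at least $\epsilon$ from each other. In the compact space $\prod_{s}L_s$, let $T_n$ be the closed set of families satisfying $\rho_s=\frac12(\rho_{s0}+\rho_{s1})$ for all words $s$ of length less than $n$. It is non-empty: choose $\rho_s\in L_s$ arbitrarily for words of length at least $n$, and define the remaining terms by averaging. The sets $T_n$ decrease, so they have a common point, and this is a separated tree in $L$.
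\end{proof}

We end the section with a class of sets in which no such tree can exist. For a normal semifinite faithful weight $\varphi$ on a von Neumann algebra $N$, write
\[ \mathfrak m_\varphi^+=\{y\in N^+:\varphi(y)<\infty\},\qquad
\mathfrak n_\varphi=\{y\in N:\varphi(y^*y)<\infty\}. \]
We use two standard facts from \cite[Section~VII.1]{tak2}: the contractions in $\mathfrak m_\varphi^+$ contain a net increasing to $1$, and $\varphi$ is the pointwise supremum of the positive normal functionals which it dominates.

\begin{lemma}\label{notrees}
With $N$ and $\varphi$ as above, and for any $c>0$, the set
\[ D_c=\big\{\rho\in N_*:\|\rho\|\leq c,\ |\rho(y)|\leq c\,\varphi(y^*y)^{1/2}\ (y\in\mathfrak n_\varphi)\big\} \]
contains no separated tree.
\end{lemma}
\begin{proof}
By scaling we may take $c=1$. Suppose that $(\rho_s)$ is a separated tree in $D_1$, with constant $\epsilon$. Let $\av_m$ denote the average over $s\in\{0,1\}^m$. If $g$ is a convex function on $N_*$, then $\av_m\, g(\rho_s)$ increases with $m$.

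Each $\rho$ in the linear span of $D_1$ defines a bounded functional on the GNS space of $\varphi$. Write $|\rho|_2$ for the norm of that functional, so that $|\rho_s|_2\leq1$. The parallelogram law gives
\[ \av_{m+1}|\rho_s|_2^2=\av_m|\rho_s|_2^2+\tfrac14\av_m|\rho_{s0}-\rho_{s1}|_2^2, \]
and consequently
\begin{equation}\label{hilbert}
\lim_{m\rightarrow\infty}\av_m|\rho_{s0}-\rho_{s1}|_2^2=0.
\end{equation}

For $a\in N$ and $\rho\in N_*$, define $a\rho\in N_*$ by $(a\rho)(y)=\rho(ya)$. Let $e\in\mathfrak m_\varphi^+$ be a contraction. Since $\varphi(ey^*ye)\leq\|y\|^2\varphi(e)$, we have
\begin{equation}\label{local}
\|e\rho\|\leq\varphi(e)^{1/2}|\rho|_2
\end{equation}
for $\rho$ in the span of $D_1$. Moreover,
\begin{equation}\label{split}
\|e\rho\|^2+\|(1-e)\rho\|^2\leq\|\rho\|^2 \qquad (\rho\in N_*).
\end{equation}
Indeed, let $y_1,y_2\in\ball(N)$, and let $\alpha,\beta\geq0$ with $\alpha^2+\beta^2=1$. The element $\alpha y_1e+\beta y_2(1-e)$ is the product of a contractive row and a contractive column, because $e^2+(1-e)^2\leq1$. Applying $\rho$ and optimising over $y_1,y_2$ gives $\alpha\|e\rho\|+\beta\|(1-e)\rho\|\leq\|\rho\|$. Optimising over $\alpha,\beta$ gives (\ref{split}).

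Let $b=\sup_m\av_m\|\rho_s\|^2\leq1$, fix $\delta>0$, and choose $n$ with $\av_n\|\rho_s\|^2>b-\delta$. If $(e_i)$ is a net of positive contractions increasing to $1$, then $\|\rho-e_i\rho\|\rightarrow0$ for each $\rho\in N_*$, by the Cauchy--Schwarz inequality. So there is a contraction $e\in\mathfrak m_\varphi^+$ with $\av_n\|e\rho_s\|^2>b-\delta$. By convexity, $\av_m\|e\rho_s\|^2>b-\delta$ for all $m\geq n$, and then (\ref{split}) gives $\av_m\|(1-e)\rho_s\|^2\leq\delta$. Using (\ref{local}), for $m\geq n$ we obtain
\begin{align*}
\epsilon\leq\av_m\|\rho_{s0}-\rho_{s1}\|
&\leq\av_m\|e(\rho_{s0}-\rho_{s1})\|+2\,\av_{m+1}\|(1-e)\rho_s\|\\
&\leq\varphi(e)^{1/2}\big(\av_m|\rho_{s0}-\rho_{s1}|_2^2\big)^{1/2}+2\delta^{1/2}.
\end{align*}
Letting $m\rightarrow\infty$ and using (\ref{hilbert}), we find that $\epsilon\leq2\delta^{1/2}$. As $\delta$ was arbitrary, this is a contradiction.
\end{proof}

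\section{Quantum group measure algebras}\label{quantum}

Let $\G$ be a locally compact quantum group in the sense of Kustermans and Vaes \cite{KV,KV2}. We need only a small part of the theory, which we now state. A summary with the same conventions is in \cite[Section~1]{DSV}.

The von Neumann algebra $L^\infty(\G)$ carries a coassociative normal unital $*$-homomorphism $\Delta:L^\infty(\G)\rightarrow L^\infty(\G)\overline\otimes L^\infty(\G)$. Its predual $L^1(\G)$ is a Banach algebra for the product $\rho*\omega=(\rho\otimes\omega)\Delta$. The left Haar weight $\varphi$ is normal, semifinite and faithful, and satisfies
\begin{equation}\label{haar}
\varphi\big((\rho\otimes\id)\Delta(y)\big)=\rho(1)\varphi(y)
\qquad (\rho\in L^1(\G)^+,\ y\in\mathfrak m_\varphi^+).
\end{equation}
We let $L^\infty(\G)$ act on the GNS space $H$ of $\varphi$, and we extend members of $L^1(\G)$ to normal functionals on $\mc B(H)$ when necessary. The reduced C$^*$-algebra $C_0(\G)$ is a weak$^*$-dense subalgebra of $L^\infty(\G)$.

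Kustermans \cite{kus} constructs a universal C$^*$-algebra $C_0^u(\G)$, with a coassociative non-degenerate $*$-homomorphism $\Delta_u:C_0^u(\G)\rightarrow M(C_0^u(\G)\otimes C_0^u(\G))$, and a surjective $*$-homomorphism $\Lambda:C_0^u(\G)\rightarrow C_0(\G)$ intertwining $\Delta_u$ and $\Delta$. The following two properties are in \cite[Section~6]{kus}, the second being part of Proposition~6.2 there.
\begin{enumerate}
\item[(U1)] Each of the sets $\Delta_u(C_0^u(\G))(1\otimes C_0^u(\G))$ and $\Delta_u(C_0^u(\G))(C_0^u(\G)\otimes1)$ spans a dense subspace of $C_0^u(\G)\otimes C_0^u(\G)$.
\item[(U2)] There is a unitary $\mc W\in M(C_0^u(\G)\otimes\mc K(H))$ such that
\[ (\id\otimes\Lambda)\Delta_u(a)=\mc W^*(1\otimes\Lambda(a))\mc W \qquad (a\in C_0^u(\G)). \]
\end{enumerate}
The \emph{universal measure algebra} is $M^u(\G)=C_0^u(\G)'$, with the product $\mu*\nu=(\mu\otimes\nu)\Delta_u$. The \emph{reduced measure algebra} is $M(\G)=C_0(\G)'$. Restriction and composition with $\Lambda$ give isometric inclusions of Banach algebras $L^1(\G)\subseteq M(\G)\subseteq M^u(\G)$. By (U1), the products of $M^u(\G)$ and $M(\G)$ are separately weak$^*$-continuous, so $C_0^u(\G)$ and $C_0(\G)$ are Hopf algebra preduals of these algebras.

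We treat both cases at once. Call a C$^*$-algebra $F$ \emph{intermediate} if it is equipped with surjective $*$-homomorphisms $\pi:C_0^u(\G)\rightarrow F$ and $\Lambda_F:F\rightarrow C_0(\G)$ such that $\Lambda=\Lambda_F\pi$. Then $L^1(\G)\subseteq F'\subseteq M^u(\G)$. We check in Lemma~\ref{convolution} that $F'*L^1(\G)\subseteq L^1(\G)$, so that each $\omega\in L^1(\G)$ defines a bounded operator
\[ R_\omega:F'\rightarrow F';\qquad \mu\mapsto\mu*\omega. \]
We can now state our main result.

\begin{theorem}\label{main}
Let $\G$ be a locally compact quantum group and let $F$ be an intermediate C$^*$-algebra. Let $E\subseteq F''$ be a Banach space predual of $F'$ such that
\begin{enumerate}
\item\label{main:one} $R_\omega$ is $E$-continuous for every $\omega\in L^1(\G)$;
\item\label{main:two} $E$ is a subalgebra of $F''$.
\end{enumerate}
Then $E=F$. In particular, $C_0^u(\G)$ is the only Hopf algebra predual of $M^u(\G)$, and $C_0(\G)$ is the only Hopf algebra predual of $M(\G)$.
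\end{theorem}

Fix an intermediate algebra $F$, and write $\mc A=F'$. The adjoint of the inclusion $L^1(\G)\subseteq\mc A$ is the normal extension $\tilde\Lambda:F''\rightarrow L^\infty(\G)$ of $\Lambda_F$, which is a surjective $*$-homomorphism. The next lemma collects the properties of convolution that we need. Its second part is the analogue for $F$ of Runde's result \cite{runde2} that uniformly continuous elements of $L^\infty(\G)$ are multipliers of $C_0(\G)$.

\begin{lemma}\label{convolution}
Let $\omega\in L^1(\G)$.
\begin{enumerate}
\item\label{conv:one} For $\mu\in\mc A$ we have $\mu*\omega\in L^1(\G)$. If $\mu$ and $\omega$ are states, then so is $\mu*\omega$.
\item\label{conv:two} For each $y\in L^\infty(\G)$ there is $m\in M(F)$ with $(\mu*\omega)(y)=\ip{m}{\mu}$ for all $\mu\in\mc A$. Consequently $R_\omega'(F'')\subseteq M(F)$.
\item\label{conv:three} The operator $R_\omega$ is $F$-continuous.
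\end{enumerate}
Furthermore, if $\mu\in\mc A$ and $\mu*\omega=0$ for every $\omega\in L^1(\G)$, then $\mu=0$.
\end{lemma}
\begin{proof}
Put $U=(\pi\otimes\id)\mc W$, a unitary in $M(F\otimes\mc K(H))\subseteq F''\overline\otimes\mc B(H)$. The formula
\[ y\mapsto(\mu\otimes\omega)\big(U^*(1\otimes y)U\big) \qquad (y\in L^\infty(\G)) \]
defines a normal functional, which is a state when $\mu$ and $\omega$ are states. By (U2), its composition with $\Lambda$ is $\mu*\omega$. This proves (\ref{conv:one}).

For (\ref{conv:two}), take $m=(\id\otimes\omega)(U^*(1\otimes y)U)$. This is a slice of an element of $M(F\otimes\mc K(H))$, and so it belongs to $M(F)$. For $x\in F''$, the choice $y=\tilde\Lambda(x)$ gives $m=R_\omega'(x)$.

For $a\in C_0^u(\G)$ we have $R_\omega'(\pi(a))=\pi\big((\id\otimes\omega\Lambda)\Delta_u(a)\big)$. The functionals $\omega(\,\cdot\,b)$, with $\omega\in L^1(\G)$ and $b\in C_0(\G)$, are norm dense in $L^1(\G)$. So (U1) shows that the elements $(\id\otimes\omega\Lambda)\Delta_u(a)$ lie in $C_0^u(\G)$, and that they span a dense subspace as $a$ and $\omega$ vary. The first of these facts gives (\ref{conv:three}), and the second gives the last assertion.
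\end{proof}

\begin{proposition}\label{multipliers}
Let $E\subseteq F''$ be a Banach space predual of $\mc A$ for which every $R_\omega$ is $E$-continuous. Then $E\subseteq M(F)$.
\end{proposition}
\begin{proof}
Let $E_0$ be the closed linear span of $\{R_\omega'(x):x\in E,\ \omega\in L^1(\G)\}$. Then $E_0\subseteq E$ by hypothesis, and $E_0\subseteq M(F)$ by Lemma~\ref{convolution}. If $\mu\in\mc A$ annihilates $E_0$, then each $\mu*\omega$ annihilates $E$ and so is zero. By Lemma~\ref{convolution}, $\mu=0$. Thus $E_0$ separates the points of $\mc A$, and so $E_0=E$.
\end{proof}

If $F$ is unital, then Proposition~\ref{multipliers} already gives $E=F$, without condition (\ref{main:two}). This recovers the uniqueness of the predual for compact quantum groups, which is due to Pham \cite{pham}. In general we need one further consequence of the invariance of the Haar weight.

\begin{lemma}\label{ideal}
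Let $z\in F''$ be a central projection, and let $\mu$ be a state on $F$ with $\mu*L^1(\G)\subseteq z\mc A$. Then $L^1(\G)\subseteq z\mc A$.
\end{lemma}
\begin{proof}
Put $w=\tilde\Lambda(1-z)$, a central projection in $L^\infty(\G)$. A member of $L^1(\G)$ lies in $z\mc A$ exactly when it annihilates $wL^\infty(\G)$, so we must show that $w=0$.

Choose a state $\nu\in L^1(\G)$, and let $\rho=\mu*\nu$, which is a state in $L^1(\G)$. For every $\omega\in L^1(\G)$ we have $\rho*\omega=\mu*(\nu*\omega)\in z\mc A$. Hence $(\rho\otimes\id)\Delta(wy)=0$ for all $y\in L^\infty(\G)$. If $y\in\mathfrak m_\varphi^+$, then $0\leq wy\leq y$, and (\ref{haar}) gives $\varphi(wy)=0$. Since $\varphi$ is faithful, $wy=0$. Since $\varphi$ is semifinite, it follows that $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
Suppose that $E\neq F$. By condition (\ref{main:two}), the notation and results of Section~\ref{prelim} are available, and $E\subseteq M(F)$ by Proposition~\ref{multipliers}. Let $\mc D$ be the family of all multiplicative discs which contain $C^{-1}\ball(L^1(\G))$. It is non-empty, as $K_0\in\mc D$.

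We first show that $dK\in\mc D$ whenever $K\in\mc D$. By Lemma~\ref{derived}, $dK_0$ is a non-zero multiplicative disc. The central projection which Lemma~\ref{large} associates with it is therefore non-zero, and so there is a state $\mu$ on $F$ with $C^{-1}\mu\in dK_0$. Hence there is a net $(\mu_i)$ in $\mc A$, with $\|\mu_i\|\leq C^2$, which tends to $\mu$ in the $E$-topology and to $0$ in the $F$-topology. Let $\omega\in L^1(\G)$ with $\|\omega\|\leq C^{-3}$. Then
\[ \mu_i*\omega\in C^{-1}\ball(L^1(\G))\subseteq K. \]
As $R_\omega$ is both $E$-continuous and $F$-continuous, we conclude that $\mu*\omega\in dK$. Now $dK$ is a multiplicative disc, by Lemma~\ref{derived}. Let $z$ be its central projection from Lemma~\ref{large}. We have just shown that $\mu*L^1(\G)\subseteq z\mc A$, so $L^1(\G)\subseteq z\mc A$ by Lemma~\ref{ideal}. Lemma~\ref{large} then gives $C^{-1}\ball(L^1(\G))\subseteq dK$, as required.

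Next, let $(K_\gamma)$ be a chain in $\mc D$, with intersection $K$. Then $K$ is a disc containing $C^{-1}\ball(L^1(\G))$. Given $x\in E$, put $t=\inf_\gamma q_{K_\gamma}(x)$. The sets $\{\nu\in K_\gamma:|\ip{x}{\nu}|\geq t\}$ form a chain of non-empty $E$-compact sets, so they have a common point, and $q_K(x)=t$. The infimum of a chain of submultiplicative seminorms is submultiplicative, so $K\in\mc D$. By Zorn's lemma, $\mc D$ has a minimal member, which we denote by $K$ from now on. Since $dK\in\mc D$ and $dK\subseteq K$, we have $dK=K$.

Choose a state $\nu\in L^1(\G)$, and a non-zero $\omega\in L^1(\G)^+$ with $\|\omega\|\leq1$ and $\omega\leq\varphi$. Let
\[ L=R_{\nu*\omega}(K)\subseteq L^1(\G). \]
The operator $R_{\nu*\omega}$ is continuous for both topologies, so $L$ is an $E$-compact convex set with $L\subseteq dL$. It contains $C^{-1}\nu*\nu*\omega$, which takes the non-zero value $C^{-1}\omega(1)$ at $1$. By Lemma~\ref{trees}, $L$ contains a separated tree.

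On the other hand, let $\rho\in L^1(\G)^+$ with $\|\rho\|\leq1$, and let $y\in\mathfrak n_\varphi$. By the Cauchy--Schwarz inequality and (\ref{haar}),
\begin{align*}
|(\rho*\omega)(y)|^2\leq(\rho*\omega)(y^*y)
&=\omega\big((\rho\otimes\id)\Delta(y^*y)\big)\\
&\leq\varphi\big((\rho\otimes\id)\Delta(y^*y)\big)\leq\varphi(y^*y).
\end{align*}
So $\rho*\omega$ belongs to the set $D_1$ of Lemma~\ref{notrees}, formed with $N=L^\infty(\G)$. For $\kappa\in K$, the functional $\kappa*\nu$ lies in $L^1(\G)$ and has norm at most $C$. It can therefore be written as $\sum_{k=0}^3i^k\rho_k$, with $\rho_k\in L^1(\G)^+$ and $\|\rho_k\|\leq C$. It follows that $L\subseteq D_{4C}$, and Lemma~\ref{notrees} says that $L$ contains no separated tree. This contradiction shows that $E=F$.
\end{proof}

Neither hypothesis of Theorem~\ref{main} can be omitted, even for $\G=\mathbb Z$. The preduals of $\ell^1(\mathbb Z)$ constructed in \cite{DHSW} satisfy (\ref{main:one}). The C$^*$-algebra of all $x\in\ell^\infty(\mathbb Z)$ with $x_n\rightarrow x_0$ as $|n|\rightarrow\infty$ is an isometric predual which satisfies (\ref{main:two}).

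The theorem can be rephrased as an automatic continuity result. Here it is not assumed that the isomorphism is isometric or completely bounded, or that its adjoint preserves the involution.

\begin{corollary}
Let $\G_1$ and $\G_2$ be locally compact quantum groups, and for $k=1,2$ let $F_k$ be either $C_0^u(\G_k)$ or $C_0(\G_k)$. Let $\theta:F_1'\rightarrow F_2'$ be a Banach algebra isomorphism which intertwines the coproducts, in the sense that $\theta':F_2''\rightarrow F_1''$ is multiplicative. Then $\theta$ is a weak$^*$-homeomorphism.
\end{corollary}
\begin{proof}
The space $\theta'(F_2)$ is a Hopf algebra predual of $F_1'$, so it equals $F_1$.
\end{proof}

We finish the section by showing that $L^1(\G)$ cannot be a dual Banach algebra unless it is the whole of the reduced measure algebra.

\begin{proposition}\label{ellone}
Suppose that $L^1(\G)$ has a Banach space predual $E$ for which the maps $\rho\mapsto\rho*\omega$, for $\omega\in L^1(\G)$, are $E$-continuous. Then $L^1(\G)=M(\G)$. If $E$ is also a subalgebra of $L^\infty(\G)$, then $E=C_0(\G)$.
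\end{proposition}
\begin{proof}
Take $F=C_0(\G)$, and let $\mu$ be a state on $F$. As $F$ acts faithfully and non-degenerately on $H$, there is a net $(\rho_i)$ of states in $L^1(\G)$ which converges to $\mu$ pointwise on $F$, see \cite[3.4.1]{dixmier}. For $m\in M(F)$ and a positive contraction $e\in F$, we have
\[ |\rho_i(m-me)|^2\leq\|m\|^2(1-\rho_i(e)), \]
and likewise for $\mu$. Since $\mu(e)$ can be made arbitrarily close to $1$, the net converges to $\mu$ pointwise on $M(F)$. Passing to a subnet, we may suppose that it also converges in the $E$-topology, to some $\rho\in L^1(\G)$.

Let $\omega\in L^1(\G)$ and $y\in E$, and take $m\in M(F)$ as in Lemma~\ref{convolution}(\ref{conv:two}). Then
\[ (\rho*\omega)(y)=\lim_i(\rho_i*\omega)(y)=\lim_i\ip{m}{\rho_i}=\ip{m}{\mu}=(\mu*\omega)(y). \]
As $\mu*\omega\in L^1(\G)$, and $E$ separates the points of $L^1(\G)$, we get $(\mu-\rho)*\omega=0$ for every $\omega$. By Lemma~\ref{convolution}, $\mu=\rho\in L^1(\G)$. The states span $M(\G)$, so $M(\G)=L^1(\G)$. The last assertion now follows from Theorem~\ref{main}.
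\end{proof}

\section{Fourier algebras}\label{fourier}

Let $G$ be a locally compact group, with left regular representation $\lambda$. There are two quantum groups associated with $G$. The first has $L^\infty(\G)=L^\infty(G)$ and $M^u(\G)=M(G)$. For it, Theorem~\ref{main} recovers \cite[Theorem~3.6]{DPW}, under the weaker hypothesis that convolution by members of $L^1(G)$ is continuous on one side.

The second has $L^\infty(\G)=VN(G)$, with $\Delta(\lambda(s))=\lambda(s)\otimes\lambda(s)$, and $\varphi$ is the Plancherel weight. In this case $C_0(\G)=C_r^*(G)$ and $C_0^u(\G)=C^*(G)$. The algebras $L^1(\G)\subseteq M(\G)\subseteq M^u(\G)$ become Eymard's function algebras $A(G)\subseteq B_r(G)\subseteq B(G)$, under pointwise multiplication \cite{eymard}. When $G$ is compact, all three coincide. So Theorem~\ref{main} takes the following form.

\begin{theorem}\label{fs}
Let $G$ be any locally compact group. The only Hopf algebra predual of $B(G)$ is $C^*(G)$, and the only Hopf algebra predual of $B_r(G)$ is $C_r^*(G)$. In particular, if $G$ is compact, then $C^*(G)$ is the only Hopf algebra predual of $A(G)$, isometric or not.
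\end{theorem}

Theorem~\ref{main} equally covers every exotic group C$^*$-algebra lying between $C^*(G)$ and $C_r^*(G)$.

It remains to consider $A(G)$ for non-compact $G$. An argument of Forrest, recorded in \cite[Section~4]{DPW}, shows that if $G$ is amenable and $A(G)$ is a dual Banach algebra, then $G$ is compact. To dispense with amenability, we combine Proposition~\ref{ellone} with the classical Perron--Frobenius argument, familiar from the theory of random walks, that the top eigenvalue of an irreducible positive operator is simple.

\begin{theorem}\label{compact}
For a locally compact group $G$, the following are equivalent:
\begin{enumerate}
\item\label{c:one} $A(G)$ is a dual Banach algebra for some predual;
\item\label{c:two} $A(G)=B_r(G)$;
\item\label{c:three} $G$ is compact.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is compact, then $A(G)=C^*(G)'$ is a dual Banach algebra. Proposition~\ref{ellone} shows that (\ref{c:one}) implies (\ref{c:two}). Suppose then that (\ref{c:two}) holds and that $G$ is not compact.

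Let $V$ be a compact neighbourhood of the identity, and choose a sequence $(g_n)$ with $g_{n+1}\notin g_1V\cup\cdots\cup g_nV$. This sequence has no cluster point. So the subgroup $G_0$ generated by $V$ and the $g_n$ is open, $\sigma$-compact and not compact. Choose $k\in L^1(G)$ which is strictly positive on $G_0$ and zero elsewhere. Replacing $k$ by $k+k^*$, we may suppose that $T=\lambda(k)\in C_r^*(G)$ is self-adjoint. Put $r=\|T\|>0$.

For $\xi\in L^2(G)$ we have $|(T\xi|\xi)|\leq\big(T|\xi|\,\big|\,|\xi|\big)$, so $r$ is the largest point of the spectrum of $T$. Hence some state on $C_r^*(G)$ takes the value $r$ at $T$. By (\ref{c:two}), this state extends to a normal state on $VN(G)$, which is a sum of positive vector functionals. As $r1-T\geq0$, it follows that $T\xi=r\xi$ for some non-zero $\xi\in L^2(G)$. The space $L^2(G)$ is the orthogonal sum of the subspaces $L^2(G_0g)$ over the right cosets of $G_0$. Each of these is invariant under $T$, and they are permuted transitively by the right translations, which commute with $T$. Therefore
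\[ Z=\{\xi\in L^2(G_0):T\xi=r\xi\} \]
is non-zero. As $k$ is real, $Z$ is spanned by its real-valued members.

If $\eta\in L^2(G_0)$ is non-negative and non-zero, then
\[ (T\eta)(t)=\int_{G_0}k(s)\eta(s^{-1}t)\,ds>0 \]
for almost every $t\in G_0$. Let $\xi\in Z$ be real and non-zero, with positive and negative parts $\xi_+$ and $\xi_-$. Then
\[ r\|\xi\|^2\geq\big(T|\xi|\,\big|\,|\xi|\big)=(T\xi|\xi)+4(T\xi_+|\xi_-)=r\|\xi\|^2+4(T\xi_+|\xi_-). \]
So one of $\xi_+$ and $\xi_-$ is zero. Since $\xi=r^{-1}T\xi$, either $\xi$ or $-\xi$ is strictly positive almost everywhere on $G_0$. No two such functions are orthogonal, and so $Z$ is one-dimensional, spanned by a unit vector $\xi$.

The right regular representation $\varrho$ of $G_0$ commutes with the restriction of $T$ to $L^2(G_0)$, so it leaves $Z$ invariant. Thus $|(\varrho(s)\xi|\xi)|=1$ for all $s\in G_0$. But coefficients of $\varrho$ vanish at infinity, and $G_0$ is not compact. This contradiction shows that (\ref{c:two}) implies (\ref{c:three}).
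\end{proof}

Together, Theorems~\ref{fs} and~\ref{compact} determine the Hopf algebra preduals of $A(G)$ for every locally compact group. For a general quantum group, Proposition~\ref{ellone} shows that $L^1(\G)$ has at most one Hopf algebra predual, and has one exactly when $L^1(\G)=M(\G)$. We have not shown that this equality forces $\G$ to be discrete, except in the cocommutative case treated above.

\end{document}
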